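\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\tr{\operatorname{tr}}
\newcommand\vol{\operatorname{vol}}
\newcommand\eps{\varepsilon}
\newcommand\K{\mathcal K}
\newcommand\R{\mathbf R}

\begin{document}

\title[Minimal Hypersurfaces in a K\"ahler Class]{Density of Minimal
Hypersurfaces for Generic Metrics in a K\"ahler Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that for almost every metric in a given K\"ahler class on a
compact manifold of complex dimension $n\ge2$ the closed minimal real
hypersurfaces are dense. In fact a sequence of them is distributed
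according to a measure that is equivalent to the volume and lies within
a universal $L^2$-distance of it. For $n=2,3$ the same holds for a
residual set of metrics in the class. I also establish the bumpy metric
theorem for hypersurfaces within a K\"ahler class. This carries theorems
of Irie, Marques and Neves and of White over to a setting in which the
total volume cannot be varied.
\end{abstract}

\maketitle

\section*{Introduction}

Yau \cite{Ya} asked whether every closed Riemannian three-manifold
contains infinitely many closed minimal surfaces. Song \cite{So} proved
that it does, and that the same is true of hypersurfaces in dimensions
up to seven. For generic metrics much more is known. In the same range
of dimensions Irie, Marques and Neves \cite{IMN} showed that the closed
minimal hypersurfaces are dense, and Marques, Neves and Song \cite{MNS}
that a sequence of them is equidistributed. Gaspar and Guaraco
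\cite{GG2} gave proofs based on the Allen--Cahn equation. In higher
dimensions Li \cite{Li} found, for generic metrics, infinitely many
minimal hypersurfaces with small singular sets.

The K\"ahler metrics on a manifold of complex dimension $n\ge2$ are
nowhere dense among all metrics, so the generic results say nothing
about them. Nor does the argument for density apply. It consists in
increasing the volume by a perturbation supported in a small open set
$U$. By the Weyl law of Liokumovich, Marques and Neves \cite{LMN} some
min-max width must then change, and so some minimal hypersurface must
pass through $U$. But the volume of a K\"ahler metric is determined by
its class, and a perturbation supported in a ball does not change the
class.

This paper answers the question whether minimal hypersurfaces are
nevertheless dense for generic metrics in a K\"ahler class. I know of no
earlier result on it. The answer is yes, in the following strong form.
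For a generic metric in the class there is a sequence of closed minimal
hypersurfaces $\Sigma_j$ such that
$$
\lim_{q\to\infty}
\frac{\sum_{j\le q}\int_{\Sigma_j}\psi}{\sum_{j\le q}|\Sigma_j|}
=\int_M\psi f\,dv
$$
for all continuous functions $\psi$. Here $dv$ is the normalized volume,
and the function $f$ satisfies
$$
f>0\text{ almost everywhere},\qquad
\int_M(f-1)^2\,dv\le\frac{(n-1)^2}{n(3n-2)}.
$$
The bound is $1/8$ for surfaces and is always less than $1/3$. For every
$n\ge2$ the word ``generic'' may be read as ``almost every'' (Theorem
\ref{theorem:measure}), with the usual singular sets of codimension
seven allowed when $n\ge4$. For $n=2,3$ it may also be read in the sense
of Baire (Theorem \ref{theorem:baire}). I do not prove that $f$ can be
taken equal to $1$, nor the Baire statement for $n\ge4$.

The proof turns the constancy of the volume to advantage. The first
variation of the area of a real hyperplane with respect to the K\"ahler
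potential is a second order operator in the potential, and this operator
is \emph{elliptic}, uniformly in the hyperplane. The Weyl law at
constant volume says that a limit of averages of minimal hypersurfaces
solves the adjoint equation. In Section \ref{section:varifolds} I show
that non-negative solutions of that equation are spread over the whole
manifold. In Section \ref{section:widths} I differentiate the Weyl law
along lines of K\"ahler metrics. This is done for the Allen--Cahn
functional, whose analyticity removes the need for any transversality
and hence for any restriction on the dimension. Section
\ref{section:generic} contains the main theorems, together with the
K\"ahler version of White's bumpy metric theorem \cite{W1,W2}.

\section{Gauduchon Varifolds}\label{section:varifolds}

Throughout the paper $M$ is a compact connected complex manifold of
dimension $n\ge2$ with complex structure $J$, and $\K$ is the set of
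smooth K\"ahler forms in a fixed K\"ahler class. With the $C^\infty$
topology $\K$ is an open subset of an affine Fr\'echet space, and so is
a Baire space. A form $\omega\in\K$ determines a Riemannian metric
$g=\omega(\cdot,J\cdot)$, whose total volume is independent of $\omega$.
I write $dv$ for its volume measure divided by the total volume.
Functions are real-valued, and
$\alpha_\varphi=\sqrt{-1}\,\partial\bar\partial\varphi$.

Section \ref{subsection:variation} introduces the equation satisfied by
limits of minimal hypersurfaces, and Section \ref{subsection:diffuse}
describes its solutions.

\subsection{The variation of area}\label{subsection:variation}

Fix $\omega\in\K$. Let $G\to M$ be the bundle of unoriented real
hyperplanes in $TM$. For $S\in G$ with unit normal $\nu$ put
$\pi_S=\nu^\flat\wedge(J\nu)^\flat$. The inner product on two-forms is
normalized so that $|\pi_S|=1$ and $|\omega|^2=n$, and
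$\Lambda\alpha=\langle\alpha,\omega\rangle$.

The metric of $\omega+s\alpha_\varphi$ is $g+sh$, where
$h=\alpha_\varphi(\cdot,J\cdot)$. We have
$\tr h=2\Lambda\alpha_\varphi$ and
$h(\nu,\nu)=\langle\alpha_\varphi,\pi_S\rangle$. The logarithmic
derivative at $s=0$ of the area element of $S$ is therefore
\begin{equation}\label{equation:P}
P\varphi(S)=\tfrac12\tr_Sh
=\Lambda\alpha_\varphi-\tfrac12\langle\alpha_\varphi,\pi_S\rangle.
\end{equation}
I write $P_\omega$ when the K\"ahler form needs to be specified.

In the real coordinates of a holomorphic chart
$P\varphi(S)=\sum a^{ij}(S)\,\partial_i\partial_j\varphi$, with no terms
of lower order. On $\mathbf C$ we have
$\alpha_{x^2/2}=\frac12dx\wedge dy$. It follows that the symbol
$\sigma_S(\xi)=\sum a^{ij}(S)\xi_i\xi_j$ is
\begin{equation}\label{equation:symbol}
\sigma_S(\xi)=\tfrac12|\xi|^2-\tfrac14\bigl(\xi(\nu)^2+\xi(J\nu)^2\bigr),
\qquad\text{so}\qquad
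\tfrac14|\xi|^2\le\sigma_S(\xi)\le\tfrac12|\xi|^2.
\end{equation}

\begin{definition}
A \emph{Gauduchon varifold} for $\omega$ is a probability measure $V$ on
$G$ such that $\int_GP\varphi\,dV=0$ for all $\varphi\in C^\infty(M)$.
\end{definition}

The condition says that the positive $(n-1,n-1)$-current
$\alpha\mapsto\int_G\langle\alpha,\omega-\frac12\pi_S\rangle\,dV$ is
$\partial\bar\partial$-closed. This is the equation of Gauduchon
\cite{Ga}, whence the name.

\subsection{The distribution of mass}\label{subsection:diffuse}

\begin{theorem}\label{theorem:diffuse}
Let $V$ be a Gauduchon varifold and let $\mu$ be its projection to $M$.
Then $\mu=f\,dv$, where $f>0$ almost everywhere and
\begin{equation}\label{equation:variance}
\int_M(f-1)^2\,dv\le\frac{(n-1)^2}{n(3n-2)}.
\end{equation}
\end{theorem}

\begin{proof}
There are three steps. The first uses Hopf's exponential barrier, the
second is an $L^2$-estimate of the kind introduced by Cordes \cite{Co},
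and the third rests on an inequality of Fabes and Stroock.

\emph{Step} 1. We show that $\mu(U)>0$ for every non-empty open set $U$.
Since $M$ is connected, the critical points of a Morse function can be
moved into $U$ by a diffeomorphism. So there is a smooth function $\psi$
with $d\psi\ne0$ on the compact set $M\setminus U$. By
\eqref{equation:symbol},
$$
P(e^{K\psi})\ge e^{K\psi}\bigl(KP\psi+\tfrac14K^2|d\psi|^2\bigr).
$$
For large $K$ this is positive on all hyperplanes over $M\setminus U$.
Its integral against $V$ is zero, so $\mu(U)>0$.

\emph{Step} 2. We prove \eqref{equation:variance}. For a real
$(1,1)$-form $\alpha$ let $\alpha^0=\alpha-(\Lambda\alpha)\omega/n$ be
the primitive part. Then $|\pi_S^0|^2=1-1/n$ and
\begin{equation}\label{equation:split}
P\varphi(S)=\Bigl(1-\frac1{2n}\Bigr)\Lambda\alpha_\varphi
-\frac12\langle\alpha_\varphi^0,\pi_S^0\rangle.
\end{equation}
Let $\|\cdot\|$ be the norm of $L^2(dv)$. Integrating the identity
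$$
n(n-1)\,\alpha^2\wedge\omega^{n-2}
=\bigl((\Lambda\alpha)^2-|\alpha|^2\bigr)\,\omega^n
$$
for the exact form $\alpha_\varphi$ gives
$\|\alpha_\varphi\|=\|\Lambda\alpha_\varphi\|$, and hence
\begin{equation}\label{equation:hodge}
\|\alpha_\varphi^0\|^2=(1-1/n)\,\|\Lambda\alpha_\varphi\|^2.
\end{equation}

Let $H_\tau$, $\tau>0$, be the heat semigroup of the Hodge Laplacian.
Because the metric is K\"ahler, $H_\tau$ commutes with $\partial$,
$\bar\partial$, $\Lambda$ and multiplication by $\omega$. By the
Weitzenb\"ock formula and Kato's inequality there is a constant $C$ with
$$
|H_\tau\beta|\le e^{C\tau}H_\tau|\beta|
$$
pointwise for all smooth two-forms $\beta$ (see \cite{HSU}). Define a
smooth function $f_\tau\ge0$ of mean one by
$\int\psi f_\tau\,dv=\int H_\tau\psi\,d\mu$ for all continuous $\psi$.
Since $\Lambda\alpha_\varphi$ is half the Laplacian of $\varphi$, we can
solve $\Lambda\alpha_\varphi=f_\tau-1$. Now test $V$ against
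$H_\tau\varphi$. Using \eqref{equation:split} and \eqref{equation:hodge}
we obtain
\begin{align*}
\Bigl(1-\frac1{2n}\Bigr)\|f_\tau-1\|^2
&=\Bigl(1-\frac1{2n}\Bigr)\int_MH_\tau(\Lambda\alpha_\varphi)\,d\mu
=\frac12\int_G\langle H_\tau\alpha_\varphi^0,\pi_S^0\rangle\,dV\\
&\le\frac12\Bigl(1-\frac1n\Bigr)^{1/2}e^{C\tau}
\int_M|\alpha_\varphi^0|\,f_\tau\,dv\\
&\le\frac12\Bigl(1-\frac1n\Bigr)e^{C\tau}\,\|f_\tau-1\|\,\|f_\tau\|.
\end{align*}
Thus $\|f_\tau-1\|\le\kappa e^{C\tau}\|f_\tau\|$, where
$\kappa=(n-1)/(2n-1)<1$. Since $\|f_\tau\|^2=1+\|f_\tau-1\|^2$, it
follows that
$$
\limsup_{\tau\to0}\|f_\tau-1\|^2\le\frac{\kappa^2}{1-\kappa^2}
=\frac{(n-1)^2}{n(3n-2)}.
$$
The measures $f_\tau\,dv$ converge weakly to $\mu$. Therefore $\mu$ has
a density $f\in L^2$, and $f$ satisfies \eqref{equation:variance}.

\emph{Step} 3. We show that $f>0$ almost everywhere. Fabes and Stroock
\cite[\S2]{FS} proved the following. Let $(b^{ij})$ be a smooth
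symmetric matrix function on a domain in $\R^m$ with eigenvalues in
$[\lambda,\lambda^{-1}]$, and let $w\ge0$ be a smooth solution of
$\sum\partial_i\partial_j(b^{ij}w)=0$. Then
\begin{equation}\label{equation:reverse}
\Bigl(\frac1{|B|}\int_Bw^{m/(m-1)}\Bigr)^{(m-1)/m}
\le\frac{C_1}{|B|}\int_Bw
\end{equation}
for every ball $B$ such that the concentric ball $4B$ lies in the
domain. The constant $C_1$ depends only on $m$ and $\lambda$.

Take $m=2n$ and work in a relatively compact part of a holomorphic
chart. Let $T^{ij}$ be the projection of the measure $a^{ij}V$. Then
$\sum\partial_i\partial_jT^{ij}=0$, and by \eqref{equation:symbol} there
is $\lambda>0$ such that
$\lambda\mu\le\sum T^{ij}\xi_i\xi_j\le\lambda^{-1}\mu$ for all Euclidean
unit vectors $\xi$. Let $w_\eta$ and $T_\eta^{ij}$ be the convolutions
of $\mu$ and $T^{ij}$ with a standard mollifier of radius $\eta$. By
Step 1, $w_\eta>0$. So \eqref{equation:reverse} applies to $w_\eta$,
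with $b^{ij}=T_\eta^{ij}/w_\eta$. By Step 2, $w_\eta$ converges locally
in $L^2$ to the Lebesgue density $w$ of $\mu$. Hence
\eqref{equation:reverse} holds for $w$. Since $\int_Bw>0$, H\"older's
inequality gives $|B\cap\{w>0\}|\ge C_1^{-m}|B|$ for all small balls
$B$. The set $\{w=0\}$ therefore has no point of density, and is null.
\end{proof}

\begin{remark}
The Gauduchon condition alone does not force $f=1$. On the square torus
with coordinates $z_k=x_k+\sqrt{-1}\,y_k$, let $V$ give the hyperplanes
$dx_1=0$ and $dx_2=0$ the densities $a(x_1)$ and $b(x_1)$. If $a+2b$ is
constant and the total mass is one, then $V$ is a Gauduchon varifold
with $f=a+b$.
\end{remark}

\section{The Weyl Law at Constant Volume}\label{section:widths}

By a \emph{closed minimal hypersurface} I mean a connected, smooth,
embedded minimal real hypersurface $\Sigma$ of finite area $|\Sigma|$
such that $\bar\Sigma\setminus\Sigma$ has Hausdorff dimension at most
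$2n-8$. For $n\le3$ this means that $\Sigma$ is compact. Let $V_\Sigma$
be the probability measure on $G$ defined by
$$
\int_G\Psi\,dV_\Sigma=\frac1{|\Sigma|}\int_\Sigma\Psi(T_x\Sigma).
$$
For $\omega\in\K$ and $\varphi\in C^\infty(M)$ put
$$
\theta(\omega,\varphi)=\inf_\Sigma\int_GP_\omega\varphi\,dV_\Sigma,
$$
where $\Sigma$ ranges over the closed minimal hypersurfaces of
$(M,\omega)$. The aim of this section is to show that
$\theta(\cdot,\varphi)\le0$ at almost every point of every line in the
direction $\alpha_\varphi$. Section \ref{subsection:phase} collects the
results quoted from the literature, and Section \ref{subsection:lines}
contains the argument.

\subsection{Phase transitions}\label{subsection:phase}

Let $W(u)=(1-u^2)^2/4$. For $\eps>0$ the Allen--Cahn energy is
$$
E_\eps(u,g)=\int_M\Bigl(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\Bigr)
\,d\vol_g.
$$
A \emph{solution} is a smooth function with $\eps^2\Delta u=W'(u)$. By
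the maximum principle solutions satisfy $|u|\le1$. By elliptic
estimates, for fixed $\eps$ the pairs $(g,u)$ with $u$ a solution and
$g$ in a compact set of metrics form a compact set in $C^\infty$.

For $p\ge1$ Gaspar and Guaraco \cite{GG1} define
$$
c_\eps(p,g)=\inf_{A\in\mathcal F_p}\ \sup_{u\in A}E_\eps(u,g),
$$
where $\mathcal F_p$ is the family of compact symmetric subsets of
$H^1(M)$ of $\mathbf Z/2$-cohomological index at least $p+1$. This
family does not depend on $g$. Comparing energies, we see that
\begin{equation}\label{equation:lipschitz}
c_\eps(p,g')\le e^{(n+1)\eta}c_\eps(p,g)
\qquad\text{if}\qquad e^{-\eta}g\le g'\le e^\eta g.
\end{equation}

The following facts hold on every closed Riemannian manifold of
dimension $m\ge3$. Part (1) is from \cite{GG1}. Part (2) is the Weyl law
for phase transitions \cite{GG2}. It also follows from \cite{LMN} and
Dey's theorem \cite{De} that the limit $\ell_p$ exists and is a fixed
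multiple of the $p$-width. Part (3) is due to Hutchinson and Tonegawa
\cite{HT}, Tonegawa and Wickramasekera \cite{TW} and Guaraco \cite{Gu}.

\begin{theorem}\label{theorem:quoted}
\begin{enumerate}
\item If $c_\eps(p,g)<E_\eps(0,g)$, there is a solution of energy
$c_\eps(p,g)$ and Morse index at most $p$.
\item The limit $\ell_p(g)=\lim_{\eps\to0}c_\eps(p,g)$ exists and is
positive and finite. For a constant $a_m>0$ depending only on $m$,
$$
\lim_{p\to\infty}p^{-1/m}\ell_p(g)=a_m\vol(M,g)^{(m-1)/m}.
$$
\item Let $u_k$ be solutions for a fixed metric, with $\eps_k\to0$ and
with bounded energy and Morse index. After passing to a subsequence, the
functions
$$
\xi_k=\frac{\eps_k}2|\nabla u_k|^2-\frac{W(u_k)}{\eps_k}
$$
tend to zero in $L^1$, and there is a stationary integral
$(m-1)$-varifold $V$ such that
$$
\int_{\{\nabla u_k\ne0\}}\eps_k|\nabla u_k|^2\,
\Psi(\nabla u_k^\perp)\,d\vol_g\longrightarrow b\int\Psi\,dV
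$$
for all continuous $\Psi$, where $b=\int_{-1}^1\sqrt{2W}$. The support
of $V$ is a smooth embedded minimal hypersurface outside a closed set of
dimension at most $m-8$.
\end{enumerate}
\end{theorem}

\subsection{Lines of K\"ahler metrics}\label{subsection:lines}

Fix $\varphi\in C^\infty(M)$. For $\omega\in\K$ let
$\dot E_\eps(u,\omega)$ be the derivative of $E_\eps(u,\cdot)$ in the
direction $\alpha_\varphi$, with $u$ held fixed. Put
$\xi=\eps|\nabla u|^2/2-W(u)/\eps$, so that the energy density is
$\eps|\nabla u|^2-\xi$. With $h$ as in \eqref{equation:P} we find
\begin{equation}\label{equation:stress}
\begin{split}
\dot E_\eps(u,\omega)
&=\int_M\Bigl(\frac12\bigl(\eps|\nabla u|^2-\xi\bigr)\tr h
-\frac\eps2h(\nabla u,\nabla u)\Bigr)\,d\vol_g\\
&=\int_M\Bigl(\eps|\nabla u|^2\,P\varphi(\nabla u^\perp)
-\xi\,\Lambda\alpha_\varphi\Bigr)\,d\vol_g.
\end{split}
\end{equation}

Let $d_{p,k}(\omega)$ be the maximum of $\dot E_{1/k}/E_{1/k}$ over all
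solutions with $\eps=1/k$ and energy $c_{1/k}(p,g)$. Consider any set of
uniformly equivalent metrics in $\K$. By \eqref{equation:lipschitz} and
Theorem \ref{theorem:quoted}(2) there is $k_0(p)$ such that
$0<c_{1/k}(p,g)<E_{1/k}(0,g)$ on this set for $k\ge k_0(p)$. For such
$k$ the function $d_{p,k}$ is defined there. It is upper semicontinuous,
by the compactness of the set of solutions and the continuity of
$c_{1/k}(p,\cdot)$. Consequently
$$
\delta(\omega,\varphi)=\inf_p\ \liminf_{k\to\infty}d_{p,k}(\omega)
$$
is a Borel function of $\omega\in\K$.

\begin{lemma}\label{lemma:limit}
For all $\omega\in\K$ we have
$\theta(\omega,\varphi)\le\delta(\omega,\varphi)$.
\end{lemma}

\begin{proof}
Fix $p$ and pass to a subsequence along which $d_{p,k}(\omega)$ tends to
its lower limit. Let $u_k$ be the solutions given by Theorem
\ref{theorem:quoted}(1). Their energies tend to $\ell_p(g)>0$, so part
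(3) yields a non-zero varifold $V$. By \eqref{equation:stress},
$$
\frac1{V(G)}\int_GP\varphi\,dV
=\lim\frac{\dot E_{1/k}(u_k,\omega)}{E_{1/k}(u_k,g)}
\le\liminf_{k\to\infty}d_{p,k}(\omega).
$$
The components $\Sigma_i$ of the regular part of the support of $V$ are
closed minimal hypersurfaces. By the constancy theorem $V/V(G)$ is an at
most countable convex combination of the $V_{\Sigma_i}$. So the
left-hand side is at least $\theta(\omega,\varphi)$.
\end{proof}

Now let $I$ be a bounded open interval such that
$\omega_s=\omega+s\alpha_\varphi$ is K\"ahler for all $s\in\bar I$, and
let $g_s$ be the corresponding metrics. Differentiating a min-max value
at almost every value of a parameter goes back to Struwe \cite{St}. The
next lemma plays the part of the formula for the derivative of the
widths in \cite{MNS}, but requires no perturbation of the family.

\begin{lemma}\label{lemma:envelope}
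Fix $\eps>0$ and a Lipschitz function $c\colon I\to\R$. For almost every
$s\in I$, every solution $u$ for $g_s$ of energy $c(s)$ satisfies
$\dot E_\eps(u,\omega_s)=c'(s)$.
\end{lemma}

\begin{proof}
The map $(s,u)\mapsto\eps^2\Delta_{g_s}u-u^3+u$ from
$I\times C^{2,1/2}(M)$ to $C^{0,1/2}(M)$ is real-analytic and has
Fredholm derivative. Let $\mathcal Z$ be its zero set. By the
Lyapunov--Schmidt reduction $\mathcal Z$ is locally a real-analytic
subset of a finite-dimensional analytic submanifold. Analytic sets can
be stratified by analytic submanifolds \cite{BM}, and $\mathcal Z$ is
$\sigma$-compact. So $\mathcal Z$ is a countable union of
finite-dimensional second countable submanifolds $Z$.

Regard $s$, $E=E_\eps(u,g_s)$ and $\dot E=\dot E_\eps(u,\omega_s)$ as
smooth functions on $Z$. The derivative of the energy with respect to
$u$ vanishes on $Z$, and therefore
\begin{equation}\label{equation:contact}
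dE=\dot E\,ds\qquad\text{on }Z.
\end{equation}
By Sard's theorem the critical values of the functions $s|_Z$ form a
null set $N\subset I$. The regular points of $s|_Z$ are covered by
countably many coordinate boxes in which $s$ is the first coordinate. On
such a box \eqref{equation:contact} shows that $E=e(s)$ and
$\dot E=e'(s)$ for a smooth function $e$ of one variable.

We have found countably many smooth functions $e_i$, defined on
subintervals of $I$, with the following property: if $s\notin N$ and
$(s,u)\in\mathcal Z$, then $(E,\dot E)=(e_i(s),e_i'(s))$ for some $i$.
The lemma follows, because $c'=e_i'$ almost everywhere on the set where
$c=e_i$.
\end{proof}

\begin{proposition}\label{proposition:line}
For almost every $s\in I$ we have
$\theta(\omega_s,\varphi)\le\delta(\omega_s,\varphi)\le0$.
\end{proposition}

\begin{proof}
Put
$$
F_{p,k}(s)=\log\bigl(p^{-1/(2n)}c_{1/k}(p,g_s)\bigr),\qquad
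F_p(s)=\log\bigl(p^{-1/(2n)}\ell_p(g_s)\bigr).
$$
By \eqref{equation:lipschitz} these functions have a common Lipschitz
constant. By Theorem \ref{theorem:quoted}(2), $F_{p,k}\to F_p$ pointwise
as $k\to\infty$. Since the volume of $g_s$ does not depend on $s$, the
functions $F_p$ tend pointwise to a \emph{constant} as $p\to\infty$. If
uniformly Lipschitz functions converge pointwise, their derivatives
converge in the weak-$*$ topology of $L^\infty$. Hence for every
measurable $A\subset I$
$$
\lim_{k\to\infty}\int_AF_{p,k}'=\int_AF_p',\qquad
\lim_{p\to\infty}\int_AF_p'=0.
$$
By Lemma \ref{lemma:envelope}, $F_{p,k}'(s)=d_{p,k}(\omega_s)$ for
almost every $s$. Let $\eta>0$ and let $A$ be the set where
$\delta(\omega_s,\varphi)\ge\eta$. The derivatives are uniformly
bounded, so Fatou's lemma gives, for every $p$,
$$
\eta|A|\le\int_A\liminf_{k\to\infty}F_{p,k}'\le\int_AF_p'.
$$
Letting $p\to\infty$ we get $|A|=0$. This proves the second inequality.
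The first is Lemma \ref{lemma:limit}.
\end{proof}

\section{Generic K\"ahler Metrics}\label{section:generic}

In Section \ref{subsection:criterion} the inequalities $\theta\le0$ are
converted into a statement about the distribution of minimal
hypersurfaces. Sections \ref{subsection:measure} and
\ref{subsection:baire} treat genericity in the sense of measure and of
category respectively.

\subsection{A criterion}\label{subsection:criterion}

\begin{proposition}\label{proposition:criterion}
Let $\omega\in\K$ and suppose that $\theta(\omega,\varphi)\le0$ for all
$\varphi$ in a dense subset of $C^\infty(M)$. Then there is a sequence
of closed minimal hypersurfaces $\Sigma_j$ of $(M,\omega)$, with
repetitions allowed, such that the averages
\begin{equation}\label{equation:averages}
\frac{\sum_{j\le q}|\Sigma_j|\,V_{\Sigma_j}}{\sum_{j\le q}|\Sigma_j|}
\end{equation}
converge weakly to a Gauduchon varifold. Consequently\textup:
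\begin{enumerate}
\item there is a function $f$, positive almost everywhere and satisfying
\eqref{equation:variance}, such that for all continuous $\psi$
$$
\lim_{q\to\infty}
\frac{\sum_{j\le q}\int_{\Sigma_j}\psi}{\sum_{j\le q}|\Sigma_j|}
=\int_M\psi f\,dv;
$$
\item the union of the $\Sigma_j$ is dense in $M$, and infinitely many
of them are distinct.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis implies that closed minimal hypersurfaces exist. The
function $\theta(\omega,\cdot)$ is then Lipschitz for the $C^2$-norm, so
it is non-positive everywhere. Let $\mathcal C$ be the weakly closed
convex hull of the measures $V_\Sigma$; it is compact. Given
$\psi_1,\dots,\psi_N\in C^\infty(M)$, the image of $\mathcal C$ under
$V\mapsto(\int P\psi_i\,dV)_i$ is a compact convex subset of $\R^N$. It
contains the origin, since otherwise a linear combination $\varphi$ of
the $\psi_i$ would have $\theta(\omega,\varphi)>0$. By compactness
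$\mathcal C$ contains a Gauduchon varifold $V$.

The sequence is now assembled as in \cite{MNS}. A finite convex
combination $\sum a_iV_{\Sigma_i}$ is approximated by the area-weighted
average of a list in which $\Sigma_i$ occurs
$\lfloor Ka_i/|\Sigma_i|\rfloor$ times, with $K$ large. So there are
finite lists $L_1,L_2,\dots$, of total areas $A_1,A_2,\dots$, whose
area-weighted averages tend to $V$. Choose integers $N_k$ with
$N_kA_k\ge\max(1,kA_{k+1})$, and write down $N_1$ copies of $L_1$, then
$N_2$ copies of $L_2$, and so on. An initial segment that ends among the
copies of $L_{k+1}$ consists of complete lists and a remainder. The
average over the complete lists tends to $V$ as $k\to\infty$, and the
remainder carries at most a fraction $1/k$ of the area. Thus
\eqref{equation:averages} tends to $V$.

Assertion (1) now follows from Theorem \ref{theorem:diffuse}. It implies
that the union is dense. Each $\bar\Sigma_j$ is nowhere dense, so
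finitely many do not suffice.
\end{proof}

\begin{remark}
For generic Riemannian metrics in dimension $m$, $3\le m\le7$, Marques,
Neves and Song obtain a sequence along which the average of
$\tr_{\Sigma_j}h$ tends to $\frac{m-1}m\int\tr h\,dv$ for every
symmetric two-tensor $h$. The Gauduchon condition is exactly their
formula for the tensors $h$ that are tangent to $\K$.
\end{remark}

\subsection{Almost every metric}\label{subsection:measure}

Let $\omega\in\K$ be arbitrary. Choose functions
$\varphi_1,\varphi_2,\dots$ that span a dense subspace of $C^\infty(M)$
and satisfy
$$
\sum_j\|\varphi_j\|_{C^k}<\infty\quad\text{for all }k,\qquad
\sum_j\sup_M|\alpha_{\varphi_j}|\le\frac12.
$$
Any sequence with dense span can be rescaled to meet these conditions.
Give the cube $\mathbf T=(-1,1)^{\mathbf N}$ the product of the
normalized Lebesgue measures, and for $t\in\mathbf T$ put
$$
\omega_t=\omega+\sqrt{-1}\,\partial\bar\partial\sum_jt_j\varphi_j.
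$$
Then $t\mapsto\omega_t$ is a continuous map from $\mathbf T$ to $\K$.

\begin{theorem}[Density Theorem]\label{theorem:measure}
Let $n\ge2$. For almost every $t\in\mathbf T$ the conclusions of
Proposition \ref{proposition:criterion} hold for $\omega_t$. In
particular, the closed minimal hypersurfaces of $(M,\omega_t)$ are dense
in $M$.
\end{theorem}

\begin{proof}
Let $a$ be a non-zero, finitely supported sequence of rational numbers,
and put $\varphi_a=\sum a_j\varphi_j$. The set of $t$ with
$\delta(\omega_t,\varphi_a)>0$ is Borel. By Proposition
\ref{proposition:line} it meets every line parallel to $a$ in a null
set, so it is null by Fubini's theorem. There are only countably many
$a$. By Lemma \ref{lemma:limit}, for almost every $t$ we therefore have
$\theta(\omega_t,\varphi_a)\le0$ for all $a$. The functions $\varphi_a$
are dense in $C^\infty(M)$.
\end{proof}

Every neighbourhood of $0$ in $\mathbf T$ has positive measure, so we
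obtain the following.

\begin{corollary}
In every dimension $n\ge2$, the K\"ahler forms satisfying the
conclusions of Proposition \ref{proposition:criterion} are dense in
$\K$.\qed
\end{corollary}

\begin{remark}
No cut-off functions were used to perturb the metric. Embed $M$
real-analytically in some $\R^N$, and take for the $\varphi_j$ the
monomials, scaled so that $\sum|\varphi_j|$ also converges locally
uniformly on $\mathbf C^N$. If $\omega$ is real-analytic, then so are
all the metrics $\omega_t$ of the theorem.
\end{remark}

\subsection{Residual sets of metrics}\label{subsection:baire}

In this section $N$ denotes a closed connected manifold of dimension
$2n-1$. A minimal immersion $N\to M$ is \emph{nondegenerate} if its
Jacobi operator $\mathcal L$, which acts on sections of the normal
bundle and represents the second variation of area, is invertible. By
the implicit function theorem a nondegenerate minimal immersion
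persists, and is locally unique up to reparametrization, under small
changes of the metric \cite{W1}. Call an immersion \emph{simple} if some
point has exactly one preimage. By unique continuation every minimal
immersion is a finite covering followed by a simple minimal immersion
(cf.\ \cite{W2}).

In \cite{IMN,W1,W2} nondegeneracy is achieved by conformal changes of
the metric. These are not available here. Instead I use potentials that
vanish to a prescribed order along the submanifold and are cut off away
from it, a device employed for totally real submanifolds in
\cite[\S1.2]{Sj}.

Let $\iota\colon N\to M$ be simple and minimal for $\omega$. There is a
small ball $B$ in which $\iota$ embeds $D=\iota^{-1}(B)\ne\emptyset$ as
the zero set of a signed distance function $\rho$. Over $D$ we identify
normal fields with functions. Let $\chi\in C_c^\infty(B)$ and let $k=3$
or $4$. Then $\alpha_{\chi\rho^k}=O(\rho^{k-2})$ and
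$$
P(\chi\rho^k)(S)=k(k-1)\chi\rho^{k-2}\sigma_S(d\rho)+O(\rho^{k-1}).
$$
By \eqref{equation:symbol}, $\sigma_S(d\rho)=1/4$ for $S=\ker d\rho$.
For a normal field $X$ let $A_s(\tau X)$ be the area of the normal graph
of $\tau X$ with respect to $\omega+s\alpha_{\chi\rho^k}$. For small
fixed $s$ it follows that
\begin{equation}\label{equation:area}
A_s(\tau X)=A_0(\tau X)
+\frac{k(k-1)}4\,s\,\tau^{k-2}\int_D\chi X^{k-2}+O(\tau^{k-1}).
\end{equation}

\begin{lemma}\label{lemma:nondegenerate}
Let $\iota$ be a simple minimal immersion for $\omega$, and let
$\tilde\iota$ be its composite with a connected finite covering
$\tilde N\to N$. There are forms in $\K$ arbitrarily close to $\omega$
for which $\iota$ is minimal and $\tilde\iota$ is nondegenerate.
\end{lemma}

\begin{proof}
Take $k=4$ and $\chi\ge0$ not identically zero on $D$. The metric along
$\iota$ does not depend on $s$. By \eqref{equation:area}, $\iota$
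remains minimal. The same computation on $\tilde N$ shows that the
Jacobi operator of $\tilde\iota$ changes from $\mathcal L$ to
$\mathcal L+6s\tilde\chi$, where $\tilde\chi=\chi\circ\tilde\iota$.

Suppose that for a sequence of positive numbers $s_i\to0$ this operator
annihilates a field $X_i$ of unit $L^2$-norm. A subsequence of the $X_i$
converges smoothly to a field $X$ of unit norm with $\mathcal LX=0$.
Pairing the equation for $X_i$ with $X$ gives
$\int\tilde\chi\langle X_i,X\rangle=0$, and so
$\int\tilde\chi|X|^2=0$. Then $X$ vanishes on an open set, which
contradicts unique continuation \cite{Ar}.
\end{proof}

\begin{theorem}\label{theorem:baire}
Let $n=2$ or $3$. The conclusions of Proposition
\ref{proposition:criterion} hold for all $\omega$ in a residual subset
of $\K$. In particular, for a $C^\infty$-generic metric in the K\"ahler
class the union of the smooth, compact, embedded minimal hypersurfaces
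is dense.
\end{theorem}

\begin{proof}
For $\varphi\in C^\infty(M)$ and $l\ge1$ let $\mathcal O(\varphi,l)$ be
the set of $\omega\in\K$ that possess a nondegenerate closed minimal
hypersurface $\Sigma$ with
\begin{equation}\label{equation:strict}
\int_GP_\omega\varphi\,dV_\Sigma<1/l.
\end{equation}
This set is open by the implicit function theorem. To see that it is
dense, take any $\omega\in\K$. By Proposition \ref{proposition:line}
there are arbitrarily small $s$ for which $\omega+s\alpha_\varphi$ has a
closed minimal hypersurface $\Sigma$ satisfying \eqref{equation:strict}.
Since $n\le3$, $\Sigma$ is compact. By Lemma \ref{lemma:nondegenerate} a
further arbitrarily small perturbation makes $\Sigma$ nondegenerate, and
the strict inequality survives.

Now intersect the sets $\mathcal O(\varphi,l)$ over all $l$ and over a
countable dense set of functions $\varphi$. On the intersection the
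hypothesis of Proposition \ref{proposition:criterion} is satisfied.
\end{proof}

The same potentials give the bumpy metric theorem. The scheme of the
proof is White's \cite{W1,W2}.

\begin{theorem}\label{theorem:bumpy}
Let $n\ge2$. For all $\omega$ in a residual subset of $\K$, every
minimal immersion of a closed $(2n-1)$-manifold into $(M,\omega)$ is
nondegenerate.
\end{theorem}

\begin{proof}
There are countably many diffeomorphism types of $N$, and for each of
them the space of pairs $(\omega,\iota)$ with $\iota$ simple and minimal
is second countable. It is therefore enough to argue in a neighbourhood
of one such pair $(\omega_0,\iota_0)$.

\emph{Step} 1. We deal with the simple immersions near $\iota_0$. Up to
reparametrization they are normal graphs of small fields
$X\in C^{2,1/2}$. Let $H(\omega,X)\in C^{0,1/2}$ be the gradient of the
$\omega$-area of the graph with respect to the $L^2$-product of
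$(\omega_0,\iota_0)$. At $(\omega_0,0)$ its derivative in $X$ is
$\mathcal L$. By \eqref{equation:area} its derivative in the direction
$\alpha_{\chi\rho^3}$ is $\frac32\chi|_D$. By unique continuation no
non-zero Jacobi field is orthogonal to all of these. So there is a
finite-dimensional space $F$ of potentials such that the derivative of
$$
(\psi,X)\longmapsto H(\omega+\alpha_\psi,X),\qquad\psi\in F,
$$
is surjective for $\omega=\omega_0$, $\psi=0$, $X=0$. It remains so as
long as $\omega+\alpha_\psi$ lies in a certain open neighbourhood
$\mathcal V$ of $\omega_0$ and $\|X\|<2r$, for some $r>0$.

For fixed $\omega\in\mathcal V$ the zeros of this map in that range form
a smooth manifold of dimension $\dim F$. It is second countable because
the solutions $X$ are smooth. If $\psi$ is a regular value of its
projection to $F$, all the corresponding minimal graphs are
nondegenerate. By Sard's theorem, the set of forms in $\mathcal V$ that
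have a degenerate minimal graph with $\|X\|\le r$ has empty interior. By
the Schauder estimates it is closed in $\mathcal V$, so it is nowhere
dense.

\emph{Step} 2. By Step 1 it remains to treat coverings of nondegenerate
simple immersions, so assume $\iota_0$ is nondegenerate. The minimal
immersions near $\iota_0$ then form, up to reparametrization, a single
continuous family $\iota_\omega$ of simple immersions, defined for
$\omega$ near $\omega_0$. For each of the countably many connected
finite coverings of $N$, the set of $\omega$ for which the lift of
$\iota_\omega$ is degenerate is relatively closed. By Lemma
\ref{lemma:nondegenerate} and local uniqueness it has empty interior.
\end{proof}

For metrics with the property of Theorem \ref{theorem:bumpy}, in
dimensions three to seven, Zhou \cite{Zh} and Marques and Neves
\cite{MN} proved that the $p$-width is the area of a compact, embedded,
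two-sided, possibly disconnected minimal hypersurface of Morse index
$p$. Hence:

\begin{corollary}
Let $n=2$ or $3$. A $C^\infty$-generic metric in $\K$ has, for every
$p\ge1$, such a minimal hypersurface of Morse index $p$ whose area is
the $p$-width.\qed
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for
solutions of elliptic partial differential equations or inequalities of
second order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

\bibitem{BM} E. Bierstone and P. Milman, \emph{Semianalytic and
subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{Co} H. O. Cordes, \emph{\"Uber die erste Randwertaufgabe bei
quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei
Variablen}, Math. Ann. \textbf{131} (1956), 278--312.

\bibitem{De} A. Dey, \emph{A comparison of the Almgren--Pitts and the
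Allen--Cahn min-max theory}, Geom. Funct. Anal. \textbf{32} (2022),
980--1040.

\bibitem{FS} E. Fabes and D. Stroock, \emph{The $L^p$-integrability of
Green's functions and fundamental solutions for elliptic and parabolic
equations}, Duke Math. J. \textbf{51} (1984), 997--1016.

\bibitem{GG1} P. Gaspar and M. Guaraco, \emph{The Allen--Cahn equation
on closed manifolds}, Calc. Var. Partial Differential Equations
\textbf{57} (2018), Paper No. 101.

\bibitem{GG2} P. Gaspar and M. Guaraco, \emph{The Weyl law for the phase
transition spectrum and density of limit interfaces}, Geom. Funct. Anal.
\textbf{29} (2019), 382--410.

\bibitem{Ga} P. Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e
nulle}, C. R. Acad. Sci. Paris S\'er. A \textbf{285} (1977), 387--390.

\bibitem{Gu} M. Guaraco, \emph{Min-max for phase transitions and the
existence of embedded minimal hypersurfaces}, J. Differential Geom.
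\textbf{108} (2018), 91--133.

\bibitem{HSU} H. Hess, R. Schrader and D. Uhlenbrock, \emph{Kato's
inequality and the spectral distribution of Laplacians on compact
Riemannian manifolds}, J. Differential Geom. \textbf{15} (1980), 27--37.

\bibitem{HT} J. Hutchinson and Y. Tonegawa, \emph{Convergence of phase
interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var.
Partial Differential Equations \textbf{10} (2000), 49--84.

\bibitem{IMN} K. Irie, F. C. Marques and A. Neves, \emph{Density of
minimal hypersurfaces for generic metrics}, Ann. of Math. \textbf{187}
(2018), 963--972.

\bibitem{Li} Y. Li, \emph{Existence of infinitely many minimal
hypersurfaces in higher-dimensional closed manifolds with generic
metrics}, J. Differential Geom. \textbf{124} (2023), 381--395.

\bibitem{LMN} Y. Liokumovich, F. C. Marques and A. Neves, \emph{Weyl law
for the volume spectrum}, Ann. of Math. \textbf{187} (2018), 933--961.

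\bibitem{MN} F. C. Marques and A. Neves, \emph{Morse index of
multiplicity one min-max minimal hypersurfaces and topology}, Adv. Math.
\textbf{378} (2021), 107527.

\bibitem{MNS} F. C. Marques, A. Neves and A. Song,
\emph{Equidistribution of minimal hypersurfaces for generic metrics},
Invent. Math. \textbf{216} (2019), 421--443.

\bibitem{Sj} R. Sjamaar, \emph{Holomorphic slices, symplectic reduction
and multiplicities of representations}, Ann. of Math. \textbf{141}
(1995), 87--129.

\bibitem{So} A. Song, \emph{Existence of infinitely many minimal
hypersurfaces in closed manifolds}, Ann. of Math. \textbf{197} (2023),
859--895.

\bibitem{St} M. Struwe, \emph{The existence of surfaces of constant mean
curvature with free boundaries}, Acta Math. \textbf{160} (1988), 19--64.

\bibitem{TW} Y. Tonegawa and N. Wickramasekera, \emph{Stable phase
interfaces in the van der Waals--Cahn--Hilliard theory}, J. Reine Angew.
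Math. \textbf{668} (2012), 191--210.

\bibitem{W1} B. White, \emph{The space of minimal submanifolds for
varying Riemannian metrics}, Indiana Univ. Math. J. \textbf{40} (1991),
161--200.

\bibitem{W2} B. White, \emph{On the bumpy metrics theorem for minimal
submanifolds}, Amer. J. Math. \textbf{139} (2017), 1149--1155.

\bibitem{Ya} S.-T. Yau, \emph{Problem section}, Seminar on Differential
Geometry, Ann. of Math. Stud., vol. 102, Princeton Univ. Press, 1982,
pp. 669--706.

\bibitem{Zh} X. Zhou, \emph{On the multiplicity one conjecture in
min-max theory}, Ann. of Math. \textbf{192} (2020), 767--820.

\end{thebibliography}

\end{document}
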